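\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{conj}{Conjecture}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\p}{\phi}
\newcommand{\Hd}{\mathcal H}
\newcommand{\LL}{\mathcal L}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Scal}{Scal}
\DeclareMathOperator{\Ric}{Ric}

\title[Biminimal submanifolds with singularities]
{Biminimal submanifolds with singularities\\
in complete Riemannian manifolds\\ of non-positive curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M^m$ be a biharmonic, or more generally a non-negative biminimal, submanifold of a complete manifold whose sectional curvature is non-positive and of subquadratic growth. We prove that $M$ is minimal if it is properly immersed outside a small closed set $Z$. The codimension is arbitrary, and $M$ need not be complete. With no assumption on $M$ near $Z$, it is enough that $Z$ have Hausdorff measure zero in dimension $\min\{m-3,\,3(m-2)/4\}$. If the volume ratios of $M$ are locally bounded along $Z$, it is enough that $Z$ have locally finite $(m-3)$-dimensional measure. A biminimal example shows that dimension $m-2$ cannot be allowed. We also prove that a complete non-negative biminimal submanifold with scalar curvature bounded from below is minimal in every non-positively curved manifold.
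\end{abstract}

\maketitle

\section{\bf Introduction}\label{intro}

A map $\p:(M^m,g)\to(N^n,h)$ is {\em biharmonic} if it is critical for $\int_M|\tau(\p)|^2dv_g$, where $\tau(\p)$ is its tension field \cite{Jiang}. For an isometric immersion, $\tau(\p)$ is $m$ times the mean curvature vector ${\bf H}$, so minimal submanifolds are biharmonic. B.-Y. Chen asked for the converse \cite{Chen}.

\begin{conj}\label{Chen}
Every biharmonic submanifold of $\mathbb E^n$ is minimal.
\end{conj}

Recent preprints prove this for hypersurfaces (Abraham \cite{Abraham}; Wang \cite{Wang1} and Fu, Hong and Yang \cite{FHY1} also treat hyperbolic space), for submanifolds with parallel normalized mean curvature vector \cite{FHY2}, and for surfaces \cite{Wang2}. For general submanifolds of dimension at least three and codimension at least two, the question is open. The local statement fails in non-positively curved manifolds of variable curvature \cite{OuTang}, and this led Maeta \cite{Maeta} to propose the following.

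\begin{conj}\label{global}
A complete biharmonic submanifold of a manifold of non-positive sectional curvature is minimal.
\end{conj}

In arbitrary dimension and codimension, minimality is known for complete submanifolds under an integrability condition on ${\bf H}$ \cite{NU,Luo}, under polynomial volume growth \cite{Luo}, and under a lower bound on the Ricci curvature \cite{Maeta}. It is also known for properly immersed submanifolds. This is due to Akutagawa and Maeta \cite{AM} in $\mathbb E^n$, and to Maeta \cite{Maeta} in complete manifolds with
$$-L(1+\dist(\cdot,q_0)^2)^{\alpha/2}\le K^N\le0,\qquad \alpha<2 .$$
Maeta's theorems hold for the larger class of {\em non-negative biminimal} submanifolds. These satisfy a single equation in the normal bundle, introduced by Loubeau and Montaldo \cite{LM} and recalled in Section~\ref{Pre}.

All of these global results require completeness, which is implied by properness. They therefore do not apply to a submanifold with even one singular point. This matters for Conjecture~\ref{Chen}, because the continuation of a local solution may develop singularities. Indeed, the known counterexamples to the polyharmonic version of the conjecture are cones and products with cones \cite{FLY}. Our purpose is to allow singularities.

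\begin{defi}
Let $Z\subset N$ be closed. An immersed submanifold $\p:M\to N$ is {\em properly immersed outside $Z$} if $\p^{-1}(C)$ is compact for every compact set $C\subset N\setminus Z$.
\end{defi}

The smallest such $Z$ is the {\em limit set} of $M$. It consists of the limits of sequences $\p(x_i)$ for which $x_i$ leaves every compact subset of $M$.

We say that a non-positive sectional curvature $K^N$ has {\em subquadratic growth} if $K^N\ge-\kappa(R)^2$ on the ball $B(q_0,R)$, where $\kappa(R)/R\to0$ as $R\to\infty$. We write $\Hd^s$ for Hausdorff measure and put
$$s_m=\min\Bigl\{m-3,\ \frac{3(m-2)}4\Bigr\}.$$
Our main theorem reads as follows.

\begin{thm}\label{main}
Let $N$ be a complete Riemannian manifold whose sectional curvature is non-positive and has subquadratic growth. Let $M^m$, $m\ge3$, be a non-negative biminimal submanifold which is properly immersed outside a closed set $Z$. Assume one of the following.
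\begin{enumerate}
\item[(a)] $\Hd^{s_m}(Z)=0$.
\item[(b)] $Z$ is covered by countably many smooth embedded submanifolds, each of dimension at most $m-3$ and less than $3m/4$.
\item[(c)] $Z$ has locally finite $\Hd^{m-3}$-measure, and each compact set $Z_0\subset Z$ admits constants $C,\rho_0>0$ such that
$$\vol\p^{-1}(B(z,\rho))\le C\rho^m\qquad(z\in Z_0,\ 0<\rho\le\rho_0).$$
\end{enumerate}
Then $M$ is minimal.
\end{thm}

The case $Z=\emptyset$ recovers the theorems of \cite{AM,Maeta} on proper immersions for $m\ge3$. In (a) and (b) nothing is assumed about $M$ near $Z$. Its mean curvature may be unbounded there, and its volume and topology may be infinite.

\begin{cor}\label{maincor}
Let $M^m$, $m\ge3$, be a non-minimal biharmonic submanifold of a Euclidean space, a hyperbolic space or a symmetric space of non-compact type. Then the limit set of $M$ is uncountable and has positive $\Hd^{s_m}$-measure.
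\end{cor}

\begin{rmk}
Dimension $m-3$ is reached in (a) for $m\le6$, in (b) for $m\le11$, and in (c) for every $m$. For every $m$, the theorem fails when $Z$ is a linear subspace of dimension $m-2$, even with bounded volume ratios (Proposition~\ref{cone}). We do not know whether $s_m$ is the optimal exponent in (a).
\end{rmk}

Our second theorem replaces the Ricci curvature in \cite[Proposition~4.2]{Maeta} by the scalar curvature. It needs neither completeness of $N$ nor a lower bound for $K^N$.

\begin{thm}\label{scalar}
Let $M$ be a complete connected non-negative biminimal submanifold of a Riemannian manifold with non-positive sectional curvature. Assume that $\Scal\ge-\Lambda(R)$ on the intrinsic ball of radius $R$ about some point, where $\Lambda\ge0$ and $\Lambda(R)/R^2\to0$. Then $M$ is minimal.
\end{thm}

These theorems are partial answers. They do not settle Conjecture~\ref{Chen} or Conjecture~\ref{global}.

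The starting point of the proofs is the inequality $\Delta f\ge f^3/m$ for $f=m|{\bf H}|$, a form of the inequality used in \cite{AM,Maeta}. For the equation $\Delta u=u^3$ on a domain in $\mathbb R^m$, the role of codimension three is classical \cite{Veron,BP}. We use the blow-up barriers of Keller and Osserman \cite{Keller,Osserman}, and the cut-off argument for (c) follows the method of Baras and Pierre \cite{BP}. Removable sets for minimal varieties were studied by Harvey and Lawson \cite{HL}.

The additional difficulty here is that the metric is unknown near $Z$. Barriers must be built on $N$, and the Laplacian of their restriction to $M$ contains a first order term proportional to $f$ itself. This term has the same scaling as the cubic term. The numbers $s_m$ and $3m/4$ come from absorbing it.

Section~\ref{Pre} collects the basic formulas. Theorem~\ref{main} is proved in Section~\ref{proof} and Theorem~\ref{scalar} in Section~\ref{another}. Section~\ref{hyp} contains the example.

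\section{\bf Preliminaries}\label{Pre}

Manifolds are smooth and have no boundary, and $N$ is connected. Let $\p:M^m\to N$ be an isometric immersion with second fundamental form $B$, shape operator $A$ and normal connection $\nabla^\perp$. Let $\{e_i\}$ be a local orthonormal frame of $M$. Our Laplacians are traces of second covariant derivatives. The submanifold is {\em non-negative biminimal} if, for some constant $\lambda\ge0$,
\begin{equation}\label{bimin}
\Delta^\perp{\bf H}-\sum_iB(A_{\bf H}e_i,e_i)
+\Bigl[\sum_iR^N({\bf H},e_i)e_i\Bigr]^\perp=\lambda{\bf H}.
\end{equation}
For $\lambda=0$ this is the normal part of the biharmonic equation \cite{LM,Maeta}. Throughout the paper, $f=m|{\bf H}|$.

\begin{lemm}\label{key}
If $M$ is non-negative biminimal and $K^N\le0$, then
\begin{equation}\label{cubic}
\Delta f\ge\frac1m f^3\qquad\text{on }\{f>0\}.
\end{equation}
\end{lemm}

\begin{proof}
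Put $\nu={\bf H}/|{\bf H}|$. The $\nu$-component of (\ref{bimin}) is
$$\Delta f=f\Bigl(|\nabla^\perp\nu|^2+|A_\nu|^2-\sum_iK^N(\nu,e_i)+\lambda\Bigr).$$
Since $\tr A_\nu=f$, we have $|A_\nu|^2\ge f^2/m$.
\end{proof}

We write $D$ for the covariant derivative of $N$. Given an $m$-plane $P\subset T_qN$, a unit vector $\nu\perp P$ and a number $t\ge0$, set
$$\LL W=\tr_PD^2W+t\,\langle DW,\nu\rangle$$
for functions $W$ on $N$. Where $f>0$, the Gauss formula gives
\begin{equation}\label{compose}
\Delta(W\circ\p)=\LL W\qquad\text{with }P=d\p(TM),\quad \nu={\bf H}/|{\bf H}|,\quad t=f.
\end{equation}

Let $d>0$ be a smooth function on an open subset of $N$ with $|Dd|=1$. Let $\beta\in[0,1]$ be the length of the component of $Dd$ orthogonal to $P$. For $\gamma>0$ the chain rule gives
\begin{equation}\label{power}
\LL d^{-\gamma}\le\gamma d^{-\gamma-2}
\Bigl((\gamma+2)(1-\beta^2)-\tr_PD^2(d^2/2)+t\beta d\Bigr).
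\end{equation}

Suppose that $N$ is complete and simply connected with $K^N\le0$, and let $r=\dist(\cdot,q)$. Then $r$ is smooth away from $q$, and $r^2$ is smooth everywhere. By the Hessian comparison theorem \cite{Sakai},
\begin{equation}\label{hess}
D^2r\ge0,\qquad h\le D^2(r^2/2)\le(1+\kappa r)h .
\end{equation}
The last inequality holds on any ball about $q$ on which $K^N\ge-\kappa^2$.

\section{\bf Proof of main theorem}\label{proof}

We may assume that $N$ is simply connected. To see this, let $\pi:\widetilde N\to N$ be the universal covering, and consider the immersion
$$\widetilde M=\{(x,q)\in M\times\widetilde N:\p(x)=\pi(q)\}\longrightarrow\widetilde N .$$
It is proper outside $\pi^{-1}(Z)$. Conditions (a), (b) and (c) are local, and the growth condition persists because $\pi$ does not increase distances.

For the rest of this section, $N$ is simply connected and $M$ and $Z$ are as in Theorem~\ref{main}. In each of the three cases $Z$ has Hausdorff dimension at most $m-3$. Hence $M'=M\setminus\p^{-1}(Z)$ is open, dense and of full measure in $M$.

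\begin{defi}
Let $p\ge1$. A positive smooth function $W$ on an open set $\Omega\subset N$ is a {\em $p$-barrier} if
$$\LL W\le\frac pm\,t^2W$$
at every point of $\Omega$, for all $P$ and $\nu$, and for all $t\ge W^{1/p}$.
\end{defi}

A finite sum of $p$-barriers is a $p$-barrier on the common domain. Let $W$ be a $p$-barrier and $u=f^p-W\circ\p$. By (\ref{cubic}), we have $\Delta f^p\ge\frac pmf^{p+2}$ where $f>0$. Together with (\ref{compose}), this gives
\begin{equation}\label{sub}
\Delta u\ge\frac pmf^2u\qquad\text{on }\{u>0\}.
\end{equation}
In particular, $u$ has no positive local maximum.

We shall use the following criterion. The barrier inequality holds at any point where, for some $a\ge0$,
\begin{equation}\label{crit}
|DW|\le aW,\qquad D^2W\le a^2Wh,\qquad W^{1/p}\ge2ma .
\end{equation}
Indeed, for $t\ge2ma$ we then have $\LL W\le(ma^2+ta)W\le t^2W/m$.

\begin{lemm}\label{ball}
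Assume that $K^N\ge-\kappa^2$ on $B(q,R)$, and let $r=\dist(\cdot,q)$. Put
$$V_{q,R}=2m\sqrt{10+2\kappa R}\ \frac{R}{R^2-r^2}.$$
Then $(pV_{q,R})^p$ is a $p$-barrier on $B(q,R)$ for every $p\ge1$.
\end{lemm}

\begin{proof}
Let $w=R/(R^2-r^2)$, so that $w\ge1/R$. Then $|D\log w|\le2w$, and (\ref{hess}) gives
$$D^2\log w=\frac{D^2r^2}{R^2-r^2}+D\log w\otimes D\log w\le(6+2\kappa R)w^2h .$$
Thus $W=(pV_{q,R})^p$ satisfies (\ref{crit}) with $a=p\sqrt{10+2\kappa R}\,w$.
\end{proof}

We abbreviate $V_R=V_{q_0,R}$, with $\kappa=\kappa(R)$. Subquadratic growth implies that
\begin{equation}\label{decay}
V_R(q)\to0\quad\text{as }R\to\infty,\qquad\text{for every }q\in N .
\end{equation}

The next barrier surrounds a small ball.

\begin{lemm}\label{ext}
Let $p=\max\{1,(m-2)/4\}$. For every $z\in N$ and $\rho>0$ there is a $p$-barrier $W_{z,\rho}$ on $N\setminus\overline{B}(z,\rho)$ which tends to $\infty$ at $\partial B(z,\rho)$ and satisfies
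$$W_{z,\rho}=C_m\,\rho^{s_m}\,r^{2-m}\qquad\text{for }r=\dist(\cdot,z)\ge2\rho .$$
Here $C_m$ depends only on $m$.
\end{lemm}

\begin{proof}
Fix a smooth positive decreasing function $\omega$ on $(1,\infty)$ with $\omega(y)=(y-1)^{-p}$ near $1$ and $\omega(y)=y^{2-m}$ for $y\ge2$. There is a constant $b=b(m)$ such that
$$|\omega'|\le b\,\omega^{1+1/p},\qquad|\omega''|\le b^2\omega^{1+2/p}\qquad\text{on }(1,2].$$
Put $W_{z,\rho}=(2mb/\rho)^p\,\omega(r/\rho)$. Since $m-2-p=s_m$, this has the stated form for $r\ge2\rho$.

On $\{\rho<r\le2\rho\}$ we use $\omega'\le0$ and $D^2r\ge0$. They show that (\ref{crit}) holds with $a=b\,\omega(r/\rho)^{1/p}/\rho$.

On $\{r>2\rho\}$, (\ref{power}) and (\ref{hess}) give, for every $t\ge0$,
$$\LL r^{2-m}\le(m-2)r^{-m}\bigl(t\beta r-m\beta^2\bigr)
\le\frac{m-2}{4m}\,t^2r^{2-m}\le\frac pm\,t^2r^{2-m}.\qedhere$$
\end{proof}

\begin{prop}\label{propa}
Under condition {\rm(a)}, $M$ is minimal.
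\end{prop}

\begin{proof}
Let $p$ be as in Lemma~\ref{ext}. Fix $x_0\in M'$, a number $0<\ell\le\dist(\p(x_0),Z)$, and $R>\dist(\p(x_0),q_0)$. Given $\varepsilon>0$, cover the compact set $Z\cap\overline B(q_0,R)$ by finitely many open balls $B(z_j,\rho_j)$ with
$$z_j\in Z,\qquad2\rho_j<\ell,\qquad\sum_j\rho_j^{s_m}<\varepsilon .$$
The function
$$W=(pV_R)^p+\sum_jW_{z_j,\rho_j}$$
is a $p$-barrier on $\Omega=B(q_0,R)\setminus\bigcup_j\overline B(z_j,\rho_j)$, and it tends to $\infty$ at $\partial\Omega$.

The compact set $\overline\Omega$ misses $Z$, so $\p^{-1}(\overline\Omega)$ is compact. If $f^p-W\circ\p$ were positive somewhere, it would attain a positive maximum in $\p^{-1}(\Omega)$, contrary to (\ref{sub}). Therefore
$$f(x_0)^p\le\bigl(pV_R(\p(x_0))\bigr)^p+C_m\ell^{2-m}\varepsilon .$$
Let $\varepsilon\to0$ and then $R\to\infty$. By (\ref{decay}), $f$ vanishes on the dense set $M'$.
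\end{proof}

We turn to condition (b). Let $\Sigma$ be the set of points $q\in N$ such that $f$ is unbounded on $\p^{-1}(U)$ for every neighborhood $U$ of $q$. This is a closed subset of $Z$, and $f$ is bounded over every compact subset of $N\setminus\Sigma$. The following lemma shows that the points of $Z\setminus\Sigma$ do not obstruct comparison.

\begin{lemm}\label{comp}
Let $W$ be a $1$-barrier on $\Omega$, and let
$$E=\{x\in\p^{-1}(\Omega):f(x)>W(\p(x))\}.$$
If $\p(E)$ lies in a compact subset of $\Omega\setminus\Sigma$, then $E$ is empty. In particular,
\begin{equation}\label{KO}
f\le V_{q,R}\circ\p\ \text{ on }\p^{-1}(B(q,R))\qquad\text{whenever }\overline B(q,R)\cap\Sigma=\emptyset .
\end{equation}
\end{lemm}

\begin{proof}
Let $C\subset\Omega\setminus\Sigma$ be a compact set containing $\p(E)$, and let $f\le f_1$ on $\p^{-1}(C)$. Put $u=f-W\circ\p$. If the open set $E$ is non-empty, choose $x_0\in E\cap M'$ and write $u(x_0)=2b>0$.

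Set $\gamma=m-\frac52$. For any $z\in N$ and $r=\dist(\cdot,z)$, formulas (\ref{compose})--(\ref{hess}) give, on $E\setminus\p^{-1}(z)$,
$$\Delta(r^{-\gamma}\circ\p)\le\gamma r^{-\gamma-2}\bigl(f_1r-\tfrac12\bigr)\le C_1 ,$$
where $C_1$ depends only on $m$ and $f_1$.

Since $\Hd^\gamma(Z)=0$, we can cover $Z\cap C$ by finitely many open balls $B_j=B(z_j,\rho_j)$ with $z_j\in Z$ and $\sum\rho_j^\gamma<\varepsilon$. Put
$$v=u-f_1\sum_j\rho_j^\gamma\dist(\p(\cdot),z_j)^{-\gamma},$$
allowing the value $-\infty$. For small $\varepsilon$ we have $v(x_0)\ge b$. On $E\cap\p^{-1}(B_j)$ we have $v\le0$. Hence $\{v\ge b\}$ is a non-empty closed subset of the compact set $\p^{-1}(C\setminus\bigcup_jB_j)$.

It follows that $v$ attains its maximum at a point of $E$ near which it is smooth. There $f\ge u\ge b$, so (\ref{sub}) gives
$$0\ge\Delta v\ge b^3/m-C_1f_1\varepsilon .$$
This is false for small $\varepsilon$, so $E$ is empty.

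For (\ref{KO}), note that $f$ is bounded over $\overline B(q,R)$, while $V_{q,R}$ tends to $\infty$ at the boundary. Thus the first assertion applies.
\end{proof}

We now construct barriers along a submanifold which blow up faster than $1/d$ and yet are arbitrarily small away from it.

\begin{lemm}\label{tube}
Let $S\subset N$ be a smooth embedded submanifold of dimension $k$, where $k\le m-3$ and $k<3m/4$. Let $z\in S$ and $d=\dist(\cdot,S)$. For all sufficiently small $R>0$ the following holds. For every $\varepsilon>0$ there is $\delta\in(0,\frac14]$ such that
$$\varepsilon\,(d^{-1-\delta}+d^{-1/2})$$
is a $1$-barrier on $B(z,R)\setminus S$.
\end{lemm}

\begin{proof}
Put $\sigma=m-k$. Then $\sigma\ge3$ and $\sigma>m/4$, so we can fix $\sigma'$ with
$$\max\{5/2,\,m/4\}<\sigma'<\sigma .$$
Take $R\le1$ so small that, on $B(z,2R)$, the function $d^2$ is smooth and vanishes only on $S$. At points of $S$, the Hessian of $d^2/2$ is the orthogonal projection onto the normal space of $S$. Its trace on any $m$-plane is at least $\sigma$. Hence, near $z$,
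$$\tr_PD^2(d^2/2)\ge\sigma-C_2d$$
for a constant $C_2$ and all $m$-planes $P$.

We apply (\ref{power}) with $\gamma=1+\delta$ and with $\gamma=\frac12$, using the elementary inequalities
\begin{align*}
(3+\delta)(1-\beta^2)-\sigma&\le\delta-\sigma'\beta^2,\\
\tfrac52(1-\beta^2)-\sigma&\le-(\sigma-\sigma')-\sigma'\beta^2,\\
t\beta d-\sigma'\beta^2&\le t^2d^2/(4\sigma').
\end{align*}
For $G=d^{-1-\delta}+d^{-1/2}$ we obtain
$$\LL G\le\frac{1+\delta}{4\sigma'}\,t^2G+\frac{2\delta}{d^2}\,G
+\Bigl(2C_2d^{-2-\delta}+C_2d^{-3/2}-\frac{\sigma-\sigma'}2\,d^{-5/2}\Bigr).$$
If $R$ is small enough, the last bracket is negative for $0<d\le R$ and all $\delta\le\frac14$. If $t\ge\varepsilon G$, then $t\ge\varepsilon/d$, and so
$$\LL G\le\Bigl(\frac{1+\delta}{4\sigma'}+\frac{2\delta}{\varepsilon^2}\Bigr)t^2G .$$
Since $4\sigma'>m$, the coefficient is at most $1/m$ when $\delta$ is small in terms of $\varepsilon$.
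\end{proof}

\begin{prop}\label{propb}
Under condition {\rm(b)}, $M$ is minimal.
\end{prop}

\begin{proof}
By (\ref{KO}) and (\ref{decay}), it suffices to show that $\Sigma$ is empty. Suppose that it is not.

Each submanifold in (b) is a countable union of compact sets. Baire's theorem, applied to $\Sigma$, therefore gives one of these submanifolds $S$, a point $z\in\Sigma$ and a radius $R>0$ such that
$$\Sigma\cap B(z,2R)\subset S .$$
Decrease $R$ so that Lemma~\ref{tube} applies. For $q\in B(z,R)\setminus S$, the ball $\overline B(q,d(q)/2)$ lies in $B(z,2R)\setminus S$ and so misses $\Sigma$. Evaluating (\ref{KO}) at its center, we get
\begin{equation}\label{rate}
f\le C_3/(d\circ\p)\qquad\text{on }\p^{-1}(B(z,R)\setminus S).
\end{equation}

Let $\varepsilon>0$ and take $\delta$ from Lemma~\ref{tube}. Then
$$W=V_{z,R}+\varepsilon(d^{-1-\delta}+d^{-1/2})$$
is a $1$-barrier on $\Omega=B(z,R)\setminus S$. Wherever $f>W\circ\p$, (\ref{rate}) forces
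$$d\ge d_0:=(\varepsilon/C_3)^{1/\delta}\qquad\text{and}\qquad V_{z,R}\le C_3/d_0 .$$
These two inequalities define a compact subset of $\Omega$, and $\Omega$ misses $\Sigma$. Hence $f\le W\circ\p$ by Lemma~\ref{comp}.

Let $\varepsilon\to0$, recalling that $\delta\le\frac14$. We get $f\le V_{z,R}\circ\p$ over $B(z,R)\setminus S$. By continuity the same bound holds over $B(z,R)$. This contradicts $z\in\Sigma$.
\end{proof}

\begin{prop}\label{propc}
Under condition {\rm(c)}, $M$ is minimal.
\end{prop}

\begin{proof}
Fix $R$. On $M'$, define $u=\max\{f-V_R\circ\p,\,0\}$ over $B(q_0,R)$ and $u=0$ elsewhere. This function vanishes near $\p^{-1}(\partial B(q_0,R))$ and is locally Lipschitz. By (\ref{sub}) and Kato's inequality,
\begin{equation}\label{weak}
\Delta u\ge\frac1mf^2u
\end{equation}
in the sense of distributions on $M'$. By (\ref{decay}) it suffices to prove that $u=0$. Below, $C$ denotes constants independent of $\varepsilon$.

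For small $\varepsilon>0$, cover $Z_0=Z\cap\overline B(q_0,R)$ by finitely many open balls $B(z_j,\rho_j)$ with
$$z_j\in Z_0,\qquad\rho_j\le\varepsilon,\qquad\sum_j\rho_j^{m-3}\le C .$$
Fix a smooth function $\chi:\mathbb R\to[0,1]$ which is $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$. On $M'$ put
$$\eta_j=\chi\bigl(\dist(\p(\cdot),z_j)/\rho_j\bigr),\qquad\eta=\min_j\eta_j,\qquad
a=\max_j\rho_j^{-1}\mathbf 1_{\p^{-1}(B(z_j,2\rho_j))} .$$
If $Z_0$ is empty, take $\eta=1$ and $a=0$. The volume bound in (c) gives
\begin{equation}\label{small}
\int a^3\le C\sum_j\rho_j^{m-3}\le C,\qquad\vol\{a>0\}\le C\varepsilon^3 .
\end{equation}

By the Gauss formula and (\ref{hess}), $\Delta\eta_j^3\le C(\eta_ja^2+\eta_j^2af)$. The function $\eta^3$ is a minimum of finitely many smooth functions, so it is locally semiconcave. Its distributional Laplacian is therefore a measure with non-positive singular part. At almost every point, the density of this measure equals $\Delta\eta_j^3$ for an index with $\eta_j=\eta$ at that point. Thus, in the sense of distributions,
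$$\Delta\eta^3\le C(\eta a^2+\eta^2af)\le\frac1{2m}\eta^3f^2+C\eta a^2 .$$

The intersection of the supports of $u$ and $\eta$ is compact in $M'$, because $M$ is proper outside $Z$. So we may test (\ref{weak}) with $\eta^3$ and integrate by parts. Using $u\le f$, H\"older's inequality and (\ref{small}), we find
\begin{equation}\label{holder}
\int\eta^3u^3\le\int\eta^3f^2u\le C\int u\eta a^2\le C\Bigl(\int_{\{a>0\}}\eta^3u^3\Bigr)^{1/3}.
\end{equation}
This first shows that $\int\eta^3u^3\le C$. As $\varepsilon\to0$ we have $\eta\to1$ pointwise on $M'$, so $u\in L^3(M')$ by Fatou's lemma. Then the right side of (\ref{holder}) tends to zero, by (\ref{small}). A second use of Fatou's lemma gives $u=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} and Corollary~\ref{maincor}]
Propositions~\ref{propa}, \ref{propb} and \ref{propc} prove the theorem. The ambient spaces in the corollary are complete and have bounded non-positive curvature. Take $Z$ to be the limit set, and apply (a), and (b) with submanifolds of dimension zero.
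\end{proof}

\section{\bf Another result for Conjecture \ref{global}}\label{another}

In a non-positively curved manifold, the scalar curvature and the mean curvature of a submanifold control its Ricci curvature.

\begin{lemm}\label{ricci}
If $K^N\le0$, then every submanifold of $N$ satisfies
$$\Ric\ge\bigl(\tfrac32\Scal-2f^2\bigr)g .$$
\end{lemm}

\begin{proof}
Let $T=\sum_{i\ne j}K^N(e_i,e_j)$, a sum of non-positive terms. The Gauss equation gives $\Scal=T+f^2-|B|^2$ and
\begin{align*}
\Ric(e_1,e_1)&\ge T-f|B|-|B|^2\\
&\ge\tfrac32(T-|B|^2)-\tfrac12f^2=\tfrac32\Scal-2f^2 .\qedhere
\end{align*}
\end{proof}

This bound contains the unknown function $f$, so the theorem of Cheng and Yau \cite{CY} used in \cite{Maeta} does not apply directly. Their test function still works, because the Ricci curvature is needed only along one geodesic, and on that geodesic $f$ is largest at the endpoint.

\begin{proof}[Proof of Theorem~\ref{scalar}]
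Suppose that $f(x_0)>0$. The hypothesis does not depend on the base point, so we take $x_0$ as base point. Let $\rho=\dist_M(\cdot,x_0)$.

The function $(R^2-\rho^2)f$ attains a positive maximum $F$ on $\{\rho\le R\}$, at a point $x$ with $\rho(x)<R$. Along a minimizing geodesic $c$ from $x_0$ to $x$ we have $\rho\le\rho(x)$, and hence $f\le f(x)$. By Lemma~\ref{ricci}, $\Ric\ge-\mu g$ along $c$, where
$$\mu=2f(x)^2+2\Lambda(R).$$

Assume first that $\rho^2$ is smooth near $x$. Laplacian comparison along $c$ gives
$$\Delta\rho^2(x)\le2m+2R\sqrt{m\mu}.$$
Put $w=(R^2-\rho^2)^{-1}$. Then $f\le Fw$, with equality at $x$. By (\ref{cubic}) we have, at $x$,
$$\frac{f^2}m\le\frac{\Delta f}f\le\frac{\Delta w}w=w\,\Delta\rho^2+8\rho^2w^2 .$$
Dividing by $w^2$, we obtain
\begin{equation}\label{F}
\frac{F^2}m\le(2m+8)R^2+2\sqrt{2m}\,RF+2R^3\sqrt{2m\Lambda(R)} .
\end{equation}

If $x$ is a cut point of $x_0$, we use Calabi's device \cite{Calabi}. Replace $\rho$ by $\varepsilon+\dist_M(\cdot,c(\varepsilon))$, where $c$ has unit speed. This function is smooth near $x$, is at least $\rho$, and equals $\rho$ at $x$. The same computation applies, and letting $\varepsilon\to0$ gives (\ref{F}) again.

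It follows from (\ref{F}) that
$$R^2f(x_0)\le F\le C(m)\bigl(R+R^{3/2}\Lambda(R)^{1/4}\bigr).$$
Since $\Lambda(R)/R^2\to0$, this contradicts $f(x_0)>0$ for large $R$.
\end{proof}

\begin{cor}
A complete biharmonic submanifold of any codimension in a manifold of non-positive sectional curvature is minimal if its scalar curvature is bounded from below. In particular, this holds if its scalar curvature is constant.
\end{cor}

\section{\bf Non-negative biminimal hypersurfaces with singularities}\label{hyp}

We finish by showing that Theorem~\ref{main} does not extend to singular sets of dimension $m-2$.

\begin{prop}\label{cone}
For $m\ge2$, the hypersurface
$$M=\{x\in\mathbb E^{m+1}:x_1^2+x_2^2=x_3^2,\ x_3>0\}$$
satisfies $(\ref{bimin})$ with $\lambda=0$, and its mean curvature vanishes nowhere. It is properly embedded outside the $(m-2)$-dimensional subspace $Z=\{x_1=x_2=x_3=0\}$, and $\rho^{-m}\vol(M\cap B(z,\rho))$ is a finite constant for $z\in Z$ and $\rho>0$.
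\end{prop}

\begin{proof}
Parametrize $M$ by
$$(r,\theta,y)\longmapsto\Bigl(\frac{r\cos\theta}{\sqrt2},\frac{r\sin\theta}{\sqrt2},\frac r{\sqrt2},\,y\Bigr),
\qquad r>0,\quad y\in\mathbb E^{m-2}.$$
The induced metric is $dr^2+\frac12r^2d\theta^2+|dy|^2$. For a suitable unit normal, the only non-zero principal curvature is $1/r$, and it is simple. Thus $f=|A|=1/r$, and
$$\Delta f=f''+f'/r=r^{-3}=f|A|^2 .$$
This is (\ref{bimin}) for a Euclidean hypersurface with $\lambda=0$.

The closure of $M$ is $M\cup Z$, which gives properness outside $Z$. The volume ratio is finite, and it is constant because $M$ is invariant under dilations and under translations along $Z$.
\end{proof}

\begin{rmk}
This hypersurface is not biharmonic. It has $A\nabla f=0$ and $\nabla f\neq0$, so it violates the tangential equation $2A\nabla f+f\nabla f=0$. Any extension of Theorem~\ref{main} to biharmonic submanifolds with singular sets of dimension $m-2$ must therefore use the tangential part of the biharmonic equation.
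\end{rmk}

\begin{thebibliography}{99}

\bibitem{Abraham} Abraham, {\em Every biharmonic hypersurface in Euclidean space is minimal}, preprint (2026), as cited in \cite{FHY1}.

\bibitem{AM} K. Akutagawa and S. Maeta, {\em Biharmonic properly immersed submanifolds in Euclidean spaces}, Geom. Dedicata {\bf 164} (2013), 351--355.

\bibitem{BP} P. Baras and M. Pierre, {\em Singularit\'es \'eliminables pour des \'equations semi-lin\'eaires}, Ann. Inst. Fourier {\bf 34} (1984), 185--206.

\bibitem{Calabi} E. Calabi, {\em An extension of E. Hopf's maximum principle with an application to Riemannian geometry}, Duke Math. J. {\bf 25} (1958), 45--56.

\bibitem{Chen} B.-Y. Chen, {\em Some open problems and conjectures on submanifolds of finite type}, Soochow J. Math. {\bf 17} (1991), 169--188.

\bibitem{CY} S.-Y. Cheng and S.-T. Yau, {\em Maximal space-like hypersurfaces in the Lorentz--Minkowski spaces}, Ann. of Math. {\bf 104} (1976), 407--419.

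\bibitem{FHY1} Y. Fu, M.-C. Hong and D. Yang, {\em Biharmonic hypersurfaces in space forms}, arXiv:2610.04165.

\bibitem{FHY2} Y. Fu, M.-C. Hong and D. Yang, {\em Biharmonic submanifolds in nonpositive space forms}, arXiv:2611.04159.

\bibitem{FLY} Y. Fu, Y. Luo and D. Yang, {\em Counterexamples to the $k$-harmonic conjecture}, arXiv:2611.29160.

\bibitem{HL} R. Harvey and B. Lawson, {\em Extending minimal varieties}, Invent. Math. {\bf 28} (1975), 209--226.

\bibitem{Jiang} G. Y. Jiang, {\em $2$-harmonic maps and their first and second variational formulas}, Chinese Ann. Math. Ser. A {\bf 7} (1986), 389--402.

\bibitem{Keller} J. B. Keller, {\em On solutions of $\Delta u=f(u)$}, Comm. Pure Appl. Math. {\bf 10} (1957), 503--510.

\bibitem{LM} E. Loubeau and S. Montaldo, {\em Biminimal immersions}, Proc. Edinb. Math. Soc. {\bf 51} (2008), 421--437.

\bibitem{Luo} Y. Luo, {\em On biharmonic submanifolds in non-positively curved manifolds}, arXiv:1306.6069.

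\bibitem{Maeta} S. Maeta, {\em Biminimal properly immersed submanifolds in complete Riemannian manifolds of non-positive curvature}, arXiv:1208.0473.

\bibitem{NU} N. Nakauchi and H. Urakawa, {\em Biharmonic submanifolds in a Riemannian manifold with non-positive curvature}, arXiv:1201.6455.

\bibitem{Osserman} R. Osserman, {\em On the inequality $\Delta u\ge f(u)$}, Pacific J. Math. {\bf 7} (1957), 1641--1647.

\bibitem{OuTang} Y.-L. Ou and L. Tang, {\em On the generalized Chen's conjecture on biharmonic submanifolds}, Michigan Math. J. {\bf 61} (2012), 531--542.

\bibitem{Sakai} T. Sakai, {\em Riemannian geometry}, Transl. Math. Monographs {\bf 149}, Amer. Math. Soc., 1996.

\bibitem{Veron} L. V\'eron, {\em Singularit\'es \'eliminables d'\'equations elliptiques non lin\'eaires}, J. Differential Equations {\bf 41} (1981), 87--95.

\bibitem{Wang1} Z. Wang, {\em Minimality and nonlinear spectral rigidity of hypersurfaces in real space forms}, arXiv:2610.00214.

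\bibitem{Wang2} Z. Wang, {\em Chen's conjecture for surfaces in Euclidean space}, arXiv:2612.43909.

\end{thebibliography}

\end{document}
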